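\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Rm}{\mathbb R}
\newcommand{\Sm}{\mathbb S}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\muIS}{\mu^{\mathrm{IS}}}
\newcommand{\muG}{\mu^{\mathrm{G}}}

\title{A short proof of Gaussian speckle formation for paraxial wave beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of a theorem of Bal and Nair: a broad paraxial beam that has traveled far through a weak Gaussian random medium is asymptotically a complex Gaussian field, in both the kinetic and the diffusive regime. We write every moment of the field as one exponential series, in which the order of the scattering events enters only through a phase. The It\^o-Schr\"odinger approximation is then a Lipschitz estimate on this phase. The Gaussian summation rule follows because the phase is quadratic in the wave vectors: the terms whose quadratic part vanishes add up to a Gaussian moment, and all the others disperse.
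\end{abstract}

\section{Introduction}\label{sec:intro}

Laser light that has crossed a thick layer of turbulence forms a speckle pattern. In the physical literature, the field is modeled as a circular complex Gaussian process, so that its intensity is exponentially distributed \cite{goodman}. A classical explanation is that the only scattering paths that contribute to a moment are those that travel in pairs, one for the field and one for its conjugate \cite{dashen}.

Most rigorous results concern the paraxial equation or its white-noise limit, the It\^o-Schr\"odinger equation, whose moments solve closed equations. For the latter model in the weak-coupling scaling, Garnier and S{\o}lna \cite{GS} verified the Gaussian rule for fourth moments. Bal and Nair treated moments of all orders in \cite{BN-IS} and added axial, angular and frequency shifts in \cite{BN-memory}. Gaussian limits for the Fourier transform of a narrow beam were found in \cite{BKR,GK}.

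For the paraxial equation with a Gaussian potential, the Gaussian limit was proved by Bal and Nair in \cite{BN}. Their argument has two parts. The first shows that the paraxial moments nearly solve the It\^o-Schr\"odinger moment equations. It uses a time-ordered Duhamel expansion, weighted a priori bounds, and three remainder estimates, one of which controls the pairings that do not respect the time ordering. The second part invokes the main technical theorem of \cite{BN-IS}, an asymptotic factorization of the solution operator of the moment equations on a space of measures. A Gaussian limit for mixing potentials has since been announced in \cite{Waves}; we consider only Gaussian potentials.

\medskip

The objective of this paper is to replace both parts by a direct computation, which uses no result of \cite{BN} or \cite{BN-IS}. It has three steps.
\begin{enumerate}
\item We do not order the scattering events. All Wick pairings then have the same value, and each moment is an exponential series built from one finite measure and an explicit phase (Lemma \ref{lem:formula}). There are no ladder and non-ladder pairings to tell apart.
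\item The axial correlation length $\tau$ of the medium appears only in the phase and in a boundary cutoff. Setting $\tau=0$ gives the It\^o-Schr\"odinger moment, and the error is controlled by $|e^{iA}-e^{iA'}|\le|A-A'|$ (Theorem \ref{thm:white}).
\item At $\tau=0$, the quadratic part of the phase vanishes exactly when fields and conjugate fields interact in disjoint pairs. These terms sum to a Gaussian moment. Every other term is small after integration in just one or two wave vectors (Theorem \ref{thm:gauss}).
\end{enumerate}

Several ingredients are borrowed. Reading the Duhamel series as an integral over jump paths in momentum space is due to Maslov and Chebotarev \cite{MC}; see also \cite{AHK,Combe}. The Duhamel-Wick series for the mean field is resummed as a path integral in \cite{GKR}. Time simplices are symmetrized in \cite{BKR,BN}, but after absolute values have been taken and the phase has been lost. Estimates of phase differences underlie the analysis of splitting schemes in \cite{BN-split}. That rapid phases suppress the unpaired terms is the mechanism of \cite{GS,BN-IS}, and our sum over matchings is the one found in \cite{BN-IS}. Our contribution is to keep the phase in the symmetrized series for all moments, which reduces each of the two limits to an elementary inequality.

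\medskip

Section \ref{sec:description} sets up the model. Section \ref{sec:main} states the limit theorems, and Section \ref{sec:proofs} proves them.

\section{The wavefield, the random medium, and the moments}\label{sec:description}

We use the normalization of \cite{BN}. For $z>0$ and $x\in\Rm^d$, $d\ge1$, the field solves
\begin{equation}\label{eq:paraxial}
 \partial_z u^\theta=ia\Delta_xu^\theta+iVu^\theta,\qquad
 V(z,x)=\frac1{\eta\sqrt\tau}\,\nu\Big(\frac z\tau,x\Big),\qquad
 a=\frac\eta\eps,\quad \tau=\frac{\eps\theta}\eta .
\end{equation}
Here $0<\theta\le1$, and $0<\eps\le\eta\le1$ are functions of $\theta$. Note that $a\tau=\theta$ and $\tau\le\theta$. As in \cite{BN}, $u^\theta$ is the sum of its Duhamel series, whose convergence we check in Section \ref{sec:formula}. We assume that, as $\theta\to0$,
\begin{equation}\label{eq:scales}
 (\eps+\theta)\,e^{C/\eta^2}\to0\qquad\text{for every }C>0 .
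\end{equation}
The {\em kinetic regime} is $\eta=1$, where \eqref{eq:scales} just says that $\eps\to0$. The {\em diffusive regime} is $\eta\to0$. It includes the choice made in \cite{BN}, namely $\eta=(\log|\log\eps|)^{-1}$ and $\theta\le\eps^\gamma$ for some $\gamma>0$.

\paragraph{Gaussian medium}
Let $\nu$ be a real, centered, stationary Gaussian field with covariance $\fC(w,x)=\E[\nu(w,x)\nu(0,0)]$. Hats denote the lateral Fourier transform $\hat f(k)=\int e^{-ik\cdot x}f(x)\dd x$. Set
\[
 R(x)=\int_\Rm\fC(w,x)\,\dd w,\qquad
 K_\alpha=\int_{\Rm^{1+d}}(1+|w|)(1+|k|)^{2+2\alpha}|\hat\fC(w,k)|\frac{\dd w\,\dd k}{(2\pi)^d}.
\]
Our hypotheses are
\begin{equation}\label{eq:hyp}
 K_0<\infty,\qquad R\in\sL^1(\Rm^d),\qquad R(0)>0 .
\end{equation}
They follow from those of \cite{BN}, which include $K_{(d_0+1)/2}<\infty$ for some $d_0\ge d$, and hence $K_1<\infty$. The function $R$ is real and even, and $\hat R\ge0$ by Bochner's theorem. Since $K_0<\infty$, $R$ has two bounded continuous derivatives, vanishes at infinity, and satisfies $R\le R(0)$. We write $\Xi=\nabla^2R(0)$.

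\paragraph{Source and rescaled field}
The incident beam is $u^\theta(0,x)=u_0(\eps^\beta x)$, with $u_0\in\mathcal S(\Rm^d)$ and $\beta\ge1$. For $r\in\Rm^d$ and a finite set $S\subset\Rm^d$, let
\[
 \phi^\theta(z,r,x)=u^\theta(z,\eps^{-\beta}r+\eta x),\qquad
 \Phi^\theta(z,r)=\big(\phi^\theta(z,r,x)\big)_{x\in S}.
\]

\paragraph{Moments}
Fix $p,q\ge0$ with $n=p+q\ge1$. For $1\le j\le p$ put $\sigma_j=1$ and $u_j=u^\theta$. For $p<j\le n$ put $\sigma_j=-1$ and $u_j=u^{\theta*}$, the complex conjugate. Thus $\partial_zu_j=i\sigma_j(a\Delta+V)u_j$. For $X=(x_1,\dots,x_n)$, define
\[
 \mu(z,X)=\E\prod_{j=1}^nu_j(z,x_j).
\]
We write $u_j(0,x)=\int e^{ix\cdot v_j}\rho_j(v_j)\dd v_j$ and $\rho(v)=\prod_j\rho_j(v_j)$. If $f(X)=\int e^{iX\cdot v}\varrho(\dd v)$ for a complex measure $\varrho$ on $\Rm^{nd}$, we use the weighted total variation norms
\[
 \|f\|_{(\alpha)}=\int\omega(v)^\alpha\,|\varrho|(\dd v),\qquad \omega(v)=\prod_{j=1}^n(1+|v_j|).
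\]
Then $\|f\|_\infty\le\|f\|_{(0)}$, and $\|\mu(0)\|_{(\alpha)}=\int\omega^\alpha|\rho|\,\dd v$ is bounded uniformly in $\eps$ for each $\alpha\ge0$. Finally, $\muIS$ denotes the solution of the It\^o-Schr\"odinger moment equation
\begin{equation}\label{eq:IS}
 \partial_z\muIS=ia\sum_{j=1}^n\sigma_j\Delta_{x_j}\muIS+W\muIS,\qquad
 W(X)=-\frac1{2\eta^2}\sum_{j,l=1}^n\sigma_j\sigma_lR(x_j-x_l),\qquad \muIS(0)=\mu(0).
\end{equation}

\section{Main results}\label{sec:main}

We first describe the limiting second moment. Let $Q(x)=R(x)-R(0)$ in the kinetic regime and $Q(x)=\frac12x\cdot\Xi x$ in the diffusive regime. Let $\kappa=1$ if $\beta=1$ and $\kappa=0$ if $\beta>1$. Define
\begin{equation}\label{eq:M11}
 M_{1,1}(z,r,x,y)=\int_{\Rm^d}\widehat{|u_0|^2}(\xi)\,e^{i\xi\cdot r}
 \exp\Big(\int_0^zQ(y-x+2\kappa t\xi)\,\dd t\Big)\frac{\dd\xi}{(2\pi)^d}.
\end{equation}
This covers the four formulas of \cite[Section 3]{BN}. For $\beta>1$ it equals $|u_0(r)|^2e^{zQ(y-x)}$. For $\beta=1$ in the diffusive regime, with $h=y-x$, the integral in the exponent is $\frac z8h\cdot\Xi h+\frac23z^3(\xi+\frac{3h}{4z})\cdot\Xi(\xi+\frac{3h}{4z})$, so that
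\[
 M_{1,1}=e^{\frac z8h\cdot\Xi h}\int_{\Rm^d}G(z^3,r-r')\,e^{-\frac{3i}{4z}h\cdot(r-r')}|u_0(r')|^2\,\dd r',
 \qquad \hat G(t,\xi)=e^{\frac23t\,\xi\cdot\Xi\xi}.
\]

The next two statements are Theorems 3.1 and 3.2 of \cite{BN}, under the weaker hypotheses \eqref{eq:scales} and \eqref{eq:hyp}. In both, $z>0$, $r$ and $S$ are fixed and $\theta\to0$.

\begin{theorem}[Kinetic regime]\label{thm:kinetic}
Let $\eta=1$ and $M_{1,0}=e^{-R(0)z/2}u_0(r)$. Then $\Phi^\theta(z,r)$ converges, in distribution and with all moments, to $(M_{1,0}+\mathcal Z_x)_{x\in S}$, where $\mathcal Z$ is the centered complex Gaussian vector with
\[
 \E[\mathcal Z_x\mathcal Z_y^*]=M_{1,1}(z,r,x,y)-|M_{1,0}|^2,\qquad \E[\mathcal Z_x\mathcal Z_y]=0 .
\]
\end{theorem}

\begin{theorem}[Diffusive regime]\label{thm:diffusive}
Let $\eta\to0$. Then $\Phi^\theta(z,r)$ converges, in distribution and with all moments, to the centered complex Gaussian vector $\mathcal Z$ with
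\[
 \E[\mathcal Z_x\mathcal Z_y^*]=M_{1,1}(z,r,x,y),\qquad \E[\mathcal Z_x\mathcal Z_y]=0 .
\]
\end{theorem}

In the diffusive regime, the intensity $|\phi^\theta(z,r,x)|^2$ therefore has an exponential limit law with mean $M_{1,1}(z,r,0,0)$. Whenever this mean is positive, the scintillation index tends to $1$.

The companion results \cite[Theorems 3.3 and 3.6]{BN} follow from the same formulas. They are not used in the proof of the two theorems above.

\begin{theorem}[Tightness]\label{thm:tight}
Assume also that $K_1<\infty$. In both regimes, for every even $n$ and $Z>0$, there is a constant $C$ such that, for all small $\theta$,
\begin{equation}\label{eq:tight}
 \E|\phi^\theta(z,r,x+h)-\phi^\theta(z,r,x)|^n\le C|h|^n,\qquad 0\le z\le Z,\quad r,x\in\Rm^d,\quad |h|\le1 .
\end{equation}
Consequently, for $z>0$ and $0<\alpha<1$, a version of $\phi^\theta(z,r,\cdot)$ converges in distribution to its Gaussian limit in $C^{0,\alpha}(\Rm^d)$, equipped with the H\"older norms on compact sets.
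\end{theorem}

\begin{corollary}[Independence]\label{cor:indep}
In both regimes, for $z>0$ and $r\ne r'$, the vectors $\Phi^\theta(z,r)$ and $\Phi^\theta(z,r')$ converge jointly in distribution to independent limits.
\end{corollary}

\section{Proofs of the main results}\label{sec:proofs}

Theorems \ref{thm:kinetic} and \ref{thm:diffusive} rely on three textbook facts.
\begin{itemize}
\item Wick's rule \cite{janson}: the mean of a product of centered, jointly Gaussian variables is the sum, over all pairings, of the products of the means of the pairs.
\item The dispersive bound $\|e^{iT\Delta}f\|_\infty\le(4\pi|T|)^{-d/2}\|f\|_1$, which is read off the kernel of $e^{iT\Delta}$.
\item The method of moments \cite[Sections 29 and 30]{billingsley}: random vectors whose mixed moments all converge to those of a Gaussian vector converge to it in distribution.
\end{itemize}
Throughout, $0\le z\le Z$, and constants $C$ depend only on $n$, $d$, $Z$, $\fC$ and $u_0$.

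\subsection{An exact formula for the moments}\label{sec:formula}

Write $V(s,x)=\int e^{ik\cdot x}\,\mathcal V(s,\dd k)$. The Gaussian spectral measure $\mathcal V$ satisfies $\mathcal V(s,\dd k)^*=\mathcal V(s,-\dd k)$ and
\begin{equation}\label{eq:cov}
 \E[\mathcal V(s,\dd k)\mathcal V(s',\dd k')]\,\dd s\,\dd s'
 =\frac1{\eta^2\tau}\hat\fC\Big(\frac{s-s'}\tau,k\Big)\delta(k+k')\frac{\dd k\,\dd k'}{(2\pi)^d}\,\dd s\,\dd s' .
\end{equation}
Over $s,s'\in[0,z]$, this measure has total variation at most $zK_0/\eta^2$. For $f$ bounded and continuous on $([0,z]\times\Rm^d)^M$, define
\[
 J_M(f)=\int f\ \prod_{b=1}^M\mathcal V(s_b,\dd k_b)\,\dd s_b
\]
as the limit of Riemann sums in $k_1,\dots,k_M$. By Wick's rule and dominated convergence, these sums are Cauchy in $\sL^\ell(\Omega)$ for every even $\ell$. Wick's rule and the identity $J_M(f)J_{M'}(g)=J_{M+M'}(f\otimes g)$ pass to the limit. Since $\ell M$ objects have at most $(\ell M)^{\ell M/2}$ pairings,
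\begin{equation}\label{eq:JM}
 \|J_M(f)\|_{\sL^\ell(\Omega)}\le(\ell MzK_0/\eta^2)^{M/2}\|f\|_\infty .
\end{equation}

Consider the Duhamel series for $u_j$. Free propagation over a distance $t$ multiplies the plane wave $e^{i\xi\cdot x}$ by $e^{-ia\sigma_jt|\xi|^2}$. An interaction with the potential at depth $s$ is a {\em kick}: it changes $\xi$ into $\xi+k$, with weight $i\sigma_j\mathcal V(s,\dd k)\dd s$. Hence
\begin{equation}\label{eq:duhamel}
 u_j(z,x)=\sum_{M\ge0}\frac{(i\sigma_j)^M}{M!}
 J_M\Big(\int e^{ix\cdot\xi_j(z)-ia\sigma_j\int_0^z|\xi_j(t)|^2\dd t}\rho_j(v_j)\,\dd v_j\Big),
 \qquad \xi_j(t)=v_j+\sum_{b=1}^Mk_b\one_{s_b\le t}.
\end{equation}
Here we replaced the simplex $s_1<\dots<s_M$ by $1/M!$ times the cube, which is allowed because the path $\xi_j$ does not depend on how the kicks are numbered. By \eqref{eq:JM}, the series converges absolutely in every $\sL^\ell(\Omega)$, uniformly in $x$ and $z\le Z$. (Taking Riemann sums amounts to replacing $V$ by a trigonometric polynomial in $x$, for which \eqref{eq:duhamel} is the usual solution. The limit therefore solves \eqref{eq:paraxial} in the sense of distributions.)

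Averaging joins the kicks in pairs. A {\em bond} is a point $(j,l,s,w,k)$ of $\mathcal E=\{1,\dots,n\}^2\times[0,z]\times\Rm\times\Rm^d$. It gives the kick $k$ to the field $u_j$ at depth $s$, and the kick $-k$ to the field $u_l$ at depth $s-\tau w$. We call $j$ and $l$ its {\em ends}. We equip $\mathcal E$ with the finite complex measure
\[
 m=-\frac{\sigma_j\sigma_l}{2\eta^2}\,\hat\fC(w,k)\,\frac{\dd s\,\dd w\,\dd k}{(2\pi)^d},
\]
with counting measure in $(j,l)$. Note that $m$ does not involve $\tau$. Given $v\in\Rm^{nd}$ and $N$ bonds $(j_b,l_b,s_b,w_b,k_b)$, define the paths, the phase and the cutoff
\begin{gather*}
 \xi^\tau_j(t)=v_j+\sum_{b=1}^Nk_b\big(\one_{j=j_b}\one_{s_b\le t}-\one_{j=l_b}\one_{s_b-\tau w_b\le t}\big),\\
 A_\tau=a\sum_{j=1}^n\sigma_j\int_0^z|\xi_j^\tau(t)|^2\dd t,\qquad
 \chi_\tau=\prod_{b=1}^N\one_{s_b-\tau w_b\in[0,z]} .
\end{gather*}
We write $\xi^0=(\xi_1^0,\dots,\xi_n^0)$ and $A_0$ for the same expressions with $\tau$ replaced by $0$ and $a$ unchanged. For a bounded function $H$ of $v$ and of the bonds, let
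\[
 \Sm[H]=\sum_{N\ge0}\frac1{N!}\int_{\Rm^{nd}}\int_{\mathcal E^N}H\ \dd m^{\otimes N}\,\rho(v)\,\dd v .
\]
This series converges absolutely.

\begin{lemma}\label{lem:formula}
The paraxial and It\^o-Schr\"odinger moments are
\begin{equation}\label{eq:formula}
 \mu(z,X)=\Sm\big[\chi_\tau\,e^{iX\cdot\xi^0(z)-iA_\tau}\big],\qquad
 \muIS(z,X)=\Sm\big[e^{iX\cdot\xi^0(z)-iA_0}\big].
\end{equation}
\end{lemma}

\begin{proof}
Multiply the $n$ series \eqref{eq:duhamel}, as H\"older's inequality permits. There are $M!/(M_1!\cdots M_n!)$ ways to distribute $M$ numbered kicks so that $u_j$ receives $M_j$ of them. Therefore
\[
 \prod_{j=1}^nu_j(z,x_j)=\sum_{M\ge0}\frac1{M!}\sum_{j_1,\dots,j_M=1}^n\Big(\prod_{b=1}^Mi\sigma_{j_b}\Big)
 J_M\Big(\int e^{iX\cdot\xi(z)-ia\sum_j\sigma_j\int_0^z|\xi_j(t)|^2\dd t}\rho(v)\,\dd v\Big),
\]
where $\xi_j$ now receives the kicks with $j_b=j$. Take expectations. The terms with $M$ odd vanish. For $M=2N$, the integrand is symmetric in the triples $(j_b,s_b,k_b)$, so all $(2N)!/(2^NN!)$ pairings have the same value. This leaves a single pairing, with coefficient $1/(2^NN!)$.

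Each of its pairs consists of two kicks $(j,s,k)$ and $(l,s',-k)$. After the substitution $s'=s-\tau w$, the measure \eqref{eq:cov} multiplied by $\frac12(i\sigma_j)(i\sigma_l)$ becomes $m$, and the constraints $s'\in[0,z]$ become $\chi_\tau$. Since $\xi^\tau(z)=\xi^0(z)$ when $\chi_\tau=1$, the first formula follows.

For the second, $W(X)\dd s$ is the integral of $e^{ik\cdot(x_j-x_l)}$ against $m$ in the variables $(j,l,w,k)$. Multiplication by this exponential gives the kicks $k$ and $-k$ to the variables $j$ and $l$ at the same depth. The second series is thus the Duhamel series of \eqref{eq:IS}, written as in \eqref{eq:duhamel}.
\end{proof}

\subsection{From paraxial to It\^o-Schr\"odinger moments}

\begin{theorem}\label{thm:white}
Let $\alpha\ge0$. Put $\lambda=\frac12n^2K_\alpha$ if $n\ge2$ and $\lambda=\frac12K_0$ if $n=1$. If $\lambda<\infty$, then
\[
 \|\mu(z)-\muIS(z)\|_{(\alpha)}\le(1+2z)\,\frac{\lambda\theta}{\eta^2}\,e^{\lambda z/\eta^2}\,\|\mu(0)\|_{(1+\alpha)} .
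\]
\end{theorem}

\begin{proof}
Let $\Pi=\prod_b(1+|k_b|)$. At any depth, bond $b$ contributes $0$ or $\pm k_b$ to each path, and it affects at most two paths. Hence
\begin{equation}\label{eq:paths}
 |\xi_j^\tau(t)|,\ |\xi^0_j(t)|\le\omega(v)\Pi,\qquad \omega(\xi^0(z))\le\omega(v)\Pi^2 .
\end{equation}
Replacing $\tau$ by $0$ moves one kick of bond $b$ by the distance $\tau|w_b|$, so that $\sum_j\int_0^z|\xi_j^\tau-\xi_j^0|\,\dd t\le\tau\sum_b|w_b||k_b|$. As $a\tau=\theta$, we get
\[
 |A_\tau-A_0|\le2\theta\,\omega(v)\,\Pi\sum_b|w_b||k_b| .
\]
Set $g(s,w,k)=2\theta|w||k|+\one_{s-\tau w\notin[0,z]}$. Since $|\chi_\tau e^{-iA_\tau}-e^{-iA_0}|\le|A_\tau-A_0|+1-\chi_\tau$,
\begin{equation}\label{eq:lip}
 \omega(\xi^0(z))^\alpha\,\big|\chi_\tau e^{-iA_\tau}-e^{-iA_0}\big|
 \le\omega(v)^{1+\alpha}\,\Pi^{1+2\alpha}\sum_{b=1}^Ng(s_b,w_b,k_b).
\end{equation}
By \eqref{eq:formula}, $\mu-\muIS$ is a superposition of the plane waves $e^{iX\cdot\xi^0(z)}$. Its norm is therefore at most the sum over $N$ of the integrals of \eqref{eq:lip} against $|m|^{\otimes N}|\rho|\,\dd v/N!$. With $\bar m=(1+|k|)^{1+2\alpha}|m|$, this gives
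\[
 \|\mu-\muIS\|_{(\alpha)}\le\|\mu(0)\|_{(1+\alpha)}\sum_{N\ge1}\frac{N\,\bar m(\mathcal E)^{N-1}}{N!}\int g\,\dd\bar m
 =\|\mu(0)\|_{(1+\alpha)}\,e^{\bar m(\mathcal E)}\int g\,\dd\bar m .
\]
The set of $s\in[0,z]$ with $s-\tau w\notin[0,z]$ has length at most $\tau|w|\le\theta|w|$. For $n\ge2$, we conclude from $\bar m(\mathcal E)\le\lambda z/\eta^2$ and $\int g\,\dd\bar m\le(1+2z)\lambda\theta/\eta^2$. For $n=1$ we have $\xi^0(z)=v$, so the factor $\Pi^{2\alpha}$ can be dropped and the same proof applies.
\end{proof}

\begin{remark}
This is the moment decomposition \cite[Theorem 4.3]{BN}. The latter is stated for phase-compensated Fourier transforms, which have the same total variation, and for $\alpha\le(d_0+1)/n$, a range in which our $\lambda$ is finite. Its right-hand side carries the norm $\|\mu(0)\|_{(2)}$, which for a given $u_0$ is comparable to $\|\mu(0)\|_{(1+\alpha)}$ uniformly in $\eps$. Only the case $\alpha=0$ is used below.
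\end{remark}

\subsection{From It\^o-Schr\"odinger to Gaussian moments}

A {\em matching} $\pi$ is a set, possibly empty, of disjoint pairs $(j,l)$ with $1\le j\le p<l\le n$. Define
\begin{align*}
 F(x,\xi)&=(2\pi)^{-d}\,e^{-R(0)z/(2\eta^2)}\,e^{ix\cdot\xi-iaz|\xi|^2}\,\hat u^\theta(0,\xi),\qquad\quad U(x)=\int F(x,\xi)\,\dd\xi,\\
 \Gamma(x,y)&=\iint F(x,\xi)F^*(y,\zeta)\Big[\exp\Big(\frac1{\eta^2}\int_0^zR\big(y-x+2at(\xi-\zeta)\big)\dd t\Big)-1\Big]\dd\xi\,\dd\zeta .
\end{align*}
With $U_j=U$ for $j\le p$ and $U_j=U^*$ for $j>p$, let
\begin{equation}\label{eq:muG}
 \muG(z,X)=\sum_\pi\ \prod_{(j,l)\in\pi}\Gamma(x_j,x_l)\prod_{j\text{ unmatched}}U_j(x_j).
\end{equation}
By Wick's rule, this is the polynomial that gives the moments of a circular complex Gaussian field in terms of its mean $U$ and its covariance $\Gamma$.

\begin{theorem}\label{thm:gauss}
We have $\|\muIS(z)-\muG(z)\|_\infty\le C\eps^{1/2}e^{C/\eta^2}$.
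\end{theorem}

\begin{proof}
In the second series of \eqref{eq:formula}, the integrand does not depend on the $w_b$. Integrating them out replaces $\hat\fC$ by $\hat R$. Let $t_b=z-s_b$ and $I_{bj}=\one_{j=j_b}-\one_{j=l_b}$, so that $\xi_j^0(t)=v_j+\sum_bI_{bj}k_b\one_{s_b\le t}$. Expanding the squares in $A_0$ gives
\begin{equation}\label{eq:phase}
 X\cdot\xi^0(z)-A_0=\sum_j\big(x_j\cdot v_j-az\sigma_j|v_j|^2\big)+\sum_bk_b\cdot y_b
 -a\sum_{b,c}B_{bc}\min(t_b,t_c)\,k_b\cdot k_c,
\end{equation}
where
\[
 y_b=\sum_jI_{bj}(x_j-2at_b\sigma_jv_j),\qquad B_{bc}=\sum_j\sigma_jI_{bj}I_{cj}.
\]
The symmetric integer matrix $B$ depends only on the list of ends $(j_b,l_b)_{b\le N}$. We split the sum over these lists according to whether $B$ vanishes.

\medskip
\noindent{\em The lists with $B=0$ sum to $\muG$.}
A loop, that is, a bond with $j_b=l_b$, gives a zero row of $B$. For any other bond, $B_{bb}=\sigma_{j_b}+\sigma_{l_b}$, which vanishes exactly when the bond joins a field to a conjugate field. For two bonds of this kind, $B_{bc}=\pm1$ if they share exactly one end, and $B_{bc}=0$ if they share both ends or none. Thus $B=0$ if and only if the pairs joined by bonds other than loops form a matching $\pi$. Each pair of $\pi$ may be joined any positive number of times.

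When $B=0$, the phase \eqref{eq:phase} is affine in the $k_b$, and the integrals over the different $(t_b,k_b)$ decouple. A bond with ends $(j,l)$ contributes the factor $-\frac12\sigma_j\sigma_l\Lambda_{jl}$, where
\[
 \Lambda_{jl}=\Lambda_{lj}=\frac1{\eta^2}\int_0^zR\big(x_j-x_l-2at(\sigma_jv_j-\sigma_lv_l)\big)\dd t .
\]
A loop thus contributes $-R(0)z/(2\eta^2)$, and the two orientations of a pair $(j,l)\in\pi$ together contribute $\Lambda_{jl}$. By the multinomial formula, the sum over all lists with $B=0$, with the weights $1/N!$, is
\[
 e^{-nR(0)z/(2\eta^2)}\sum_\pi\prod_{(j,l)\in\pi}\big(e^{\Lambda_{jl}}-1\big).
\]
Multiply by the phase factor coming from the first sum in \eqref{eq:phase}, and integrate against $\rho(v)\dd v$. Writing $v_j=\xi$ for $j\le p$ and $v_l=-\zeta$ for $l>p$, we obtain \eqref{eq:muG}.

\medskip
\noindent{\em The lists with $B\ne0$ are negligible.}
Let $\sP(\dd k)=\hat R(k)\dd k/((2\pi)^dR(0))$. This is a probability measure, and its density is bounded because $R\in\sL^1$. For $y\in\Rm^d$ and real $T\ne0$,
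\begin{align}
 \Big|\int e^{ik\cdot y-iT|k|^2}\sP(\dd k)\Big|&=\frac{|e^{iT\Delta}R(y)|}{R(0)}\le C|T|^{-d/2},\label{eq:disp1}\\
 \int\Big|\int e^{ik\cdot(y-Tk')}\sP(\dd k)\Big|\,\sP(\dd k')&=\int\frac{|R(y-Tk')|}{R(0)}\,\sP(\dd k')\le C|T|^{-d}.\label{eq:disp2}
\end{align}
Both quantities are also at most $1$, so both are at most $C|T|^{-1/2}$.

If $B_{bb}\ne0$ for some $b$, apply \eqref{eq:disp1} to the variable $k_b$, with $T=aB_{bb}t_b$, and set $c=b$. Otherwise the diagonal of $B$ vanishes and $B_{bc}\ne0$ for some $b\ne c$. The phase is then affine in $k_b$, with coefficient $y-Tk_c$, where $T=2aB_{bc}\min(t_b,t_c)$ and $y$ does not depend on $k_c$. In this case apply \eqref{eq:disp2} to $(k_b,k_c)$. Both bounds are uniform in the remaining wave vectors, so in either case
\[
 \Big|\int e^{iX\cdot\xi^0(z)-iA_0}\,\sP(\dd k_1)\cdots\sP(\dd k_N)\Big|\le Ca^{-1/2}\big(t_b^{-1/2}+t_c^{-1/2}\big),
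\]
with $C$ independent of $N$, $X$, $v$ and the list. The integral of the right side over $[0,z]^N$ is $4Ca^{-1/2}z^{N-1/2}$. There are at most $n^{2N}$ such lists, and each carries a coefficient of modulus $(R(0)/(2\eta^2))^N$. Their total contribution is therefore at most
\[
 Ca^{-1/2}\|\rho\|_1\sum_{N\ge1}\frac{Z^{N-1/2}}{N!}\Big(\frac{n^2R(0)}{2\eta^2}\Big)^N
 \le C\Big(\frac\eps\eta\Big)^{1/2}e^{n^2R(0)Z/(2\eta^2)}\le C\eps^{1/2}e^{C/\eta^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:kinetic} and \ref{thm:diffusive}]
Theorems \ref{thm:white} and \ref{thm:gauss} and assumption \eqref{eq:scales} give, for all $p$ and $q$,
\begin{equation}\label{eq:total}
 \|\mu(z)-\muG(z)\|_\infty\le C(\theta+\eps^{1/2})\,e^{C/\eta^2}\to0 .
\end{equation}
It remains to find the limits of $U$ and $\Gamma$. Set
\[
 f(r,x,\xi)=(2\pi)^{-d}\,\hat u_0(\xi)\,e^{i\xi\cdot(r+\eps^\beta\eta x)-i\eta\eps^{2\beta-1}z|\xi|^2},\qquad
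 Q_\eta(x)=\frac{R(\eta x)-R(0)}{\eta^2}\le0 .
\]
Rescaling $\xi$ and $\zeta$ by $\eps^\beta$, we find
\begin{equation}\label{eq:rescaled}
\begin{aligned}
 &U(\eps^{-\beta}r+\eta x)=e^{-R(0)z/(2\eta^2)}\int f(r,x,\xi)\,\dd\xi,\\
 &\Gamma(\eps^{-\beta}r+\eta x,\eps^{-\beta}r+\eta y)\\
 &\qquad=\iint f(r,x,\xi)f^*(r,y,\zeta)\Big[e^{\int_0^zQ_\eta(y-x+2\eps^{\beta-1}t(\xi-\zeta))\dd t}-e^{-R(0)z/\eta^2}\Big]\dd\xi\,\dd\zeta .
\end{aligned}
\end{equation}
The bracket has modulus at most $1$, and $|f|=(2\pi)^{-d}|\hat u_0|$ is integrable. As $\theta\to0$, we have $f\to(2\pi)^{-d}\hat u_0(\xi)e^{i\xi\cdot r}$ and $\eps^{\beta-1}\to\kappa$. Moreover $Q_\eta=Q$ in the kinetic regime, while $Q_\eta\to Q$ locally uniformly in the diffusive regime by Taylor's formula. Put $M_{1,0}=0$ in the diffusive regime. Dominated convergence and the identity $\widehat{|u_0|^2}(\xi)=(2\pi)^{-d}\int\hat u_0(\xi+\zeta)\hat u_0^*(\zeta)\dd\zeta$ show that the two quantities in \eqref{eq:rescaled} converge to
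\[
 M_{1,0}\qquad\text{and}\qquad M_{1,1}(z,r,x,y)-|M_{1,0}|^2 .
\]
By \eqref{eq:total} with $n\le2$, the second is the limit of the covariance matrices of $\Phi^\theta$. It is therefore positive semidefinite, and the Gaussian vectors in the two theorems exist. By \eqref{eq:total} and \eqref{eq:muG}, applied with repetitions allowed among the points, every mixed moment of $\Phi^\theta$ and $\Phi^{\theta*}$ converges to the corresponding moment of that Gaussian vector. The method of moments completes the proof.
\end{proof}

\subsection{Proofs of independence and tightness}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
The estimate \eqref{eq:total} is uniform in $X$, so the preceding proof applies to the two vectors together once we know that $\Gamma(\eps^{-\beta}r+\eta x,\eps^{-\beta}r'+\eta y)\to0$. This quantity is given by \eqref{eq:rescaled}, with $f^*(r',y,\zeta)$ as second factor and with $(r'-r)/(\eps^\beta\eta)$ added to the argument of $Q_\eta$. Since $R$ vanishes at infinity, for fixed $(\xi,\zeta)$ the bracket is $e^{-R(0)z/\eta^2}(e^{o(1)/\eta^2}-1)$, which tends to $0$ in both regimes. Dominated convergence applies as before. The joint limit is Gaussian with vanishing cross-covariances, so its two parts are independent.
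\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Take $p=q=n/2$ and $h\ne0$. Let $\mathsf e=h/|h|$ and $\mathcal D=\prod_{j=1}^n(\mathsf e\cdot\nabla_{x_j})$. The left side of \eqref{eq:tight} is a mixed difference of $\mu$. It equals $|h|^n$ times the average of $\eta^n\mathcal D\mu$ over the points $x_j=\eps^{-\beta}r+\eta(x+t_jh)$, $t\in[0,1]^n$. We bound $\eta^n\mathcal D\muG$ and $\mathcal D(\mu-\muG)$ at these points.

By \eqref{eq:muG}, $\eta^n\mathcal D\muG$ is a finite sum of products of derivatives of the expressions \eqref{eq:rescaled} or their conjugates, of order one in each variable, taken where $|x-y|\le1$. These derivatives are uniformly bounded, because $Q_\eta\le0$, $|\nabla Q_\eta(x)|\le C|x|$, $|\nabla^2Q_\eta|\le C$ and $\hat u_0\in\mathcal S(\Rm^d)$.

Next, $\muG$ is a part of the second series in \eqref{eq:formula}. Taking absolute values in both series and using \eqref{eq:paths} gives
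\[
 \|\mu\|_{(2)}+\|\muG\|_{(2)}\le2e^{n^2K_1z/(2\eta^2)}\|\mu(0)\|_{(2)} .
\]
Replacing each derivative in $\mathcal D$ by a difference quotient of step $\delta$ changes the symbol of $\mathcal D$ by at most $n\delta\,\omega(v)^2$. Hence
\[
 \|\mathcal D(\mu-\muG)\|_\infty\le(2/\delta)^n\|\mu-\muG\|_\infty+n\delta\,\|\mu-\muG\|_{(2)} .
\]
Choose $\delta=(\theta+\eps^{1/2})^{1/(n+1)}$. By \eqref{eq:total}, the right side is at most $C\delta e^{C/\eta^2}$, which tends to $0$ by \eqref{eq:scales}. This proves \eqref{eq:tight}.

By Kolmogorov's criterion \cite[Section 1.4]{kunita}, the bound \eqref{eq:tight} and a uniform bound on $\E|\phi^\theta(z,r,0)|^n$ yield H\"older continuous versions that are tight in $C^{0,\alpha}$ on compact sets for $\alpha<1-d/n$. The even integer $n$ is arbitrary, and Theorems \ref{thm:kinetic} and \ref{thm:diffusive} supply the moment bound and identify the limit.
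\end{proof}

\section{Conclusions}

The Gaussian limit of a paraxial beam follows from two properties of the phase in \eqref{eq:formula}. It is Lipschitz in the depths of the scattering events, which gives the white-noise approximation. It is quadratic in the transferred wave vectors, with a quadratic part that vanishes only on matchings, which gives the Gaussian summation rule.

The argument needs neither a radial majorant nor pointwise decay rates for the power spectrum. Theorem \ref{thm:gauss} is an estimate in the uniform norm, which is all that the limit theorems require; we do not recover the intermediate total variation estimate \cite[Theorem 4.5]{BN}. Two restrictions of \cite{BN} remain. The medium is Gaussian, and the factor $e^{C/\eta^2}$ confines the optical depth $\eta^{-2}$ to be small compared with $|\log\eps|$ and $|\log\theta|$.

\begin{thebibliography}{99}

\bibitem{AHK} {\sc S.~Albeverio and R.~H{\o}egh-Krohn}, {\em Mathematical Theory of Feynman Path Integrals}, Lecture Notes in Math. 523, Springer, 1976.

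\bibitem{BKR} {\sc G.~Bal, T.~Komorowski, and L.~Ryzhik}, {\em Asymptotics of the solutions of the random Schr\"odinger equation}, Arch. Ration. Mech. Anal., 200 (2011), pp.~637--664.

\bibitem{BN-IS} {\sc G.~Bal and A.~Nair}, {\em Complex Gaussianity of long-distance random wave processes}, arXiv:2402.17107, 2024.

\bibitem{BN} {\sc G.~Bal and A.~Nair}, {\em Long distance propagation of wave beams in paraxial regime}, arXiv:2409.09514, 2024.

\bibitem{BN-split} {\sc G.~Bal and A.~Nair}, {\em Splitting algorithms for paraxial and It\^o-Schr\"odinger models of wave propagation in random media}, arXiv:2503.00633, 2025.

\bibitem{BN-memory} {\sc G.~Bal and A.~Nair}, {\em Complex Gaussianity and spatio-frequential memory effect of random wave processes}, arXiv:2510.09402, 2025.

\bibitem{billingsley} {\sc P.~Billingsley}, {\em Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem{MC} {\sc A.~M. Chebotarev and V.~P. Maslov}, {\em Processus de sauts et leurs applications dans la m\'ecanique quantique}, in Feynman Path Integrals (Marseille, 1978), Lecture Notes in Phys. 106, Springer, 1979.

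\bibitem{Combe} {\sc Ph.~Combe, R.~H{\o}egh-Krohn, R.~Rodriguez, M.~Sirugue, and M.~Sirugue-Collin}, {\em Poisson processes on groups and Feynman path integrals}, Comm. Math. Phys., 77 (1980), pp.~269--288.

\bibitem{dashen} {\sc R.~Dashen}, {\em Path integrals for waves in random media}, J. Math. Phys., 20 (1979), pp.~894--920.

\bibitem{GS} {\sc J.~Garnier and K.~S{\o}lna}, {\em Fourth-moment analysis for wave propagation in the white-noise paraxial regime}, Arch. Ration. Mech. Anal., 220 (2016), pp.~37--81.

\bibitem{goodman} {\sc J.~W. Goodman}, {\em Some fundamental properties of speckle}, J. Opt. Soc. Am., 66 (1976), pp.~1145--1150.

\bibitem{GK} {\sc Y.~Gu and T.~Komorowski}, {\em Gaussian fluctuations from random Schr\"odinger equation}, arXiv:2005.14591, 2020.

\bibitem{GKR} {\sc Y.~Gu, T.~Komorowski, and L.~Ryzhik}, {\em The Schr\"odinger equation with spatial white noise: the average wave function}, arXiv:1706.01351, 2017.

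\bibitem{Waves} {\sc L.-M. Imbert-G\'erard, C.~Tsogka, et al.}, eds., {\em Waves 2026 Book of Abstracts}, arXiv:2607.19425, 2026; contribution on Gaussian speckle statistics for the paraxial wave equation.

\bibitem{janson} {\sc S.~Janson}, {\em Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{kunita} {\sc H.~Kunita}, {\em Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\end{thebibliography}

\end{document}
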